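\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\pim}{\pi_{[m]}}

\begin{document}
\title[Cliques in uniformly dense hypergraphs]{Cliques in uniformly dense hypergraphs of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher, R\"odl, and Schacht showed that $3$-uniform hypergraphs with quasirandom links of density $1-\eps$ contain cliques of order exponential in $1/\eps$. Under weaker notions of uniform density, only order $O(1/\eps)$ is guaranteed. We treat this problem in every uniformity $k$. For $0\le m<k$ let $\pim$ be the Tur\'an density for hypergraphs that are dense relative to test sets placed on $m$ of the $k$ facets of an edge and on all smaller faces. We prove that $1-\pim(K_t^{(k)})$ is $\Theta(1/t)$ for $m\le1$ and $(\log t)^{-\Theta(1)}$ for $m=2,3$. In general it is at least a negative power of an iterated logarithm of $t$, where the number of iterations tends to infinity with $m$. The proof rests on a theorem of Erd\H os--Stone type, which determines $1-\pim(F)$ up to a polynomial for every $k$-uniform hypergraph $F$.
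\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an problems under density conditions}
The Tur\'an density of a $k$-uniform hypergraph (or \emph{$k$-graph}) $F$ is the largest limiting edge density of $F$-free $k$-graphs. It is not known for any clique $K_t^{(k)}$ with $t>k\ge3$. Erd\H os and S\'os~\cite{ES} proposed to admit only host hypergraphs whose edges are spread uniformly. Reiher, R\"odl, and Schacht~\cite{RRS-M} arranged the possible meanings of this requirement in a hierarchy. We study the following chain of conditions, which ends at the top of that hierarchy.

\begin{dfn}\label{def:dense}
Let $k\ge3$ and $0\le m\le k-1$. Let $\cS_m$ consist of the sets $[k]\setminus\{i\}$ with $i\in[m]$ and of all $(k-2)$-subsets of $[k]$. A $k$-graph $H=(V,E)$ is \emph{$(d,\eta,m)$-dense} if for all sets $G_S\subseteq V^S$, $S\in\cS_m$, the set
\[
\cK=\{x\in V^k\colon x|_S\in G_S\text{ for all }S\in\cS_m\}
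\]
contains at least $d|\cK|-\eta|V|^k$ tuples $x$ with $\{x_1,\dots,x_k\}\in E$.

For a $k$-graph $F$, let $\pim(F)$ be the supremum of all $d\in[0,1]$ such that for every $\eta>0$ there are arbitrarily large $F$-free $(d,\eta,m)$-dense $k$-graphs.
\end{dfn}

The condition becomes stronger as $m$ grows, so $\pi_{[0]}(F)\ge\dots\ge\pi_{[k-1]}(F)$. The strongest condition, $m=k-1$, holds for instance when the link of every vertex is a quasirandom $(k-1)$-graph of density $d$.

For $k=3$ the values $m=0,1,2$ give the three notions discussed in~\cite{RRS}. Here $\pi_{[1]}(K_t^{(3)})\ge\frac{t-3}{t-2}$, with equality for $t=4$~\cite{RRS-T}, and $\pi_{[0]}(K_4^{(3)})=\frac12$ was established recently in~\cite{Bu,KKL}. The case $m=2$ is very different. The main theorem of~\cite{RRS} states that
\begin{equation}\label{eq:RRS}
\pi_{[2]}(K_{2^r}^{(3)})\le\frac{r-2}{r-1}\,.
\end{equation}
Together with the constructions there and with~\cite{BPRRS}, this determines $\pi_{[2]}(K_t^{(3)})$ for all $t\le16$ other than $9$ and $10$. Thus the distance from $1$ is $O(1/t)$ for $m\le 1$, but $\Omega(1/\log t)$ for $m=2$.

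For $k\ge4$ the weakest condition of the chain has been studied in~\cite{RRS-M,LSWZ}, and the possible values of Tur\'an densities under general conditions in~\cite{LL}. We know of no earlier result showing that $1-\pim(K_t^{(k)})$ decays more slowly than $1/t$ for any $k\ge4$ and any $m$.

\subsection{Main result}
We show that the change from linear to logarithmic behaviour occurs between $m=1$ and $m=2$ in every uniformity. It is followed by infinitely many further changes, none of which is visible for $k=3$. Logarithms are to base two, and $\log^{(h)}$ is the $h$-fold iterated logarithm.

\begin{thm}\label{thm:main}
For every $k\ge3$ there is a constant $C$ such that the following holds for $0\le m\le k-1$ and all sufficiently large $t$.
\begin{enumerate}
\item[(i)] If $m\le1$, then $\frac1{Ct}\le1-\pim(K_t^{(k)})\le\frac Ct$.
\item[(ii)] If $m\in\{2,3\}$, then $(\log t)^{-C}\le1-\pim(K_t^{(k)})\le(\log t)^{-1/4}$.
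\item[(iii)] More generally, if $m\ge2$, then
\[
\bigl(\log^{(h)}t\bigr)^{-C}\le1-\pim(K_t^{(k)})\le\bigl(\log^{(\lfloor m/2\rfloor)}t\bigr)^{-1/4},
\]
where $h=h(m)\ge1$ depends on $m$ only and $h(m)=\Omega\bigl(\sqrt{m/\log m}\bigr)$.
\end{enumerate}
\end{thm}

In particular, large $k$-graphs with quasirandom links of density $1-\eps$ contain cliques whose order is a tower of height $\Omega(\sqrt{k/\log k})$ with a power of $1/\eps$ on top. A tower of height about $k/2$ is the most one can hope for. The theorem does not give the exact number of logarithms for $m\ge4$. For $k=3$ it is weaker than~\eqref{eq:RRS} in the exponent, and the values for $t=9,10$ remain open.

We deduce Theorem~\ref{thm:main} from a result about arbitrary hypergraphs. The \emph{facets} of a set $K=\{v_1<\dots<v_r\}$ are the sets $K_j=K\setminus\{v_j\}$. Given a colouring of the facets, call a facet \emph{repeated} if another facet of $K$ has the same colour. For a $k$-graph $F$, let $u_m(F)$ be the least number of colours in a colouring of the $(k-1)$-subsets of $V(F)$ in which every edge of $F$ has at most $m$ repeated facets. This parameter plays the role of the chromatic number in the Erd\H os--Stone theorem.

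\begin{thm}\label{thm:ES}
Let $k\ge3$ and $0\le m\le k-1$. Every $k$-graph $F$ with at least one edge satisfies
\[
\frac1{2\,u_m(F)^k}\le1-\pim(F)\le\frac{\binom k2}{u_m(F)-1}\,.
\]
\end{thm}

The first inequality is the main step. The proof of~\eqref{eq:RRS} embeds a clique level by level, and each level only has to respect the earlier ones. An optimal colouring for $u_m(F)$ offers no such order, since a colour that is unique on one edge may be repeated on another. We therefore pass to a measurable \emph{palette}, a step inspired by Lamaison's theorem~\cite{La} for $k=3$ and $m=0$. Repeated colours then correspond to diagonals of the palette. These have measure zero, and we reach them by a density argument in Section~\ref{sec:embed}.

It remains to bound $u_m(K_t^{(k)})$. For $m=2$ this is an Erd\H os--Gy\'arf\'as problem, closely tied to the grid Ramsey problem. The colourings of Conlon, Fox, Lee, and Sudakov~\cite{CFLS} and of Janzer and Janzer~\cite{JJ} use $\exp((\log t)^{2/5+o(1)})$ colours, which would only yield a lower bound of the form $t^{-o(1)}$ in Theorem~\ref{thm:main}. Section~\ref{sec:colour} therefore contains a full proof of the following auxiliary statement.

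\begin{prop}\label{prop:colour}
For every $m\ge2$ there is an integer $h=h(m)\ge1$, with $h(m)=\Omega(\sqrt{m/\log m})$, such that $u_m(K_t^{(k)})\le(\log^{(h)}t)^{O_k(1)}$ for every $k>m$ as $t\to\infty$.
\end{prop}

\subsection{Lower bound constructions}
The second inequality of Theorem~\ref{thm:ES} is the case $q=u_m(F)-1$ of the next proposition. It extends the random construction of~\cite{RRS}.

\begin{prop}\label{prop:construct}
If $1\le q<u_m(F)$, then $\pim(F)\ge1-\binom k2/q$.
\end{prop}

This gives all the upper bounds on $1-\pim(K_t^{(k)})$ in Theorem~\ref{thm:main}, as follows.

\begin{itemize}
\item Let $m\le1$. A $k$-set with at most one repeated facet has none. Hence the $(k-1)$-sets containing a fixed $(k-2)$-set need distinct colours, and $u_m(K_t^{(k)})\ge t-k+2$.

\item For $m\ge2$ we use the argument of Shelah's cube lemma~\cite{Sh}. Let $n_j=n_j(q)$ be the least $n$ such that every $q$-colouring of the $(j-1)$-subsets of an $n$-set yields a $j$-set all of whose facets are repeated. Then $n_2=q+1$, and $n_3\le3\,q!$ by the usual bound for monochromatic triangles. Moreover,
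\[
n_{j+2}\le n_j+q^{\binom{n_j}j}+1\,.
\]
Indeed, let $\chi$ colour the $(j+1)$-sets, and set aside a set $X$ of $n_j$ vertices. Two of the other vertices, say $y$ and $y'$, satisfy $\chi(A\cup\{y\})=\chi(A\cup\{y'\})$ for all $j$-sets $A\subseteq X$. Choose such an $A$ all of whose facets are repeated under the colouring $B\mapsto\chi(B\cup\{y,y'\})$. Then all facets of $A\cup\{y,y'\}$ are repeated under $\chi$.

For large $q$ it follows that $\log^{(\lfloor m/2\rfloor)}(n_{m+1}+k)\le q^3$. By fixing $k-m-1$ vertices we see that $u_m(K_t^{(k)})>q$ whenever $t\ge n_{m+1}+k$. So we may take $q=\lfloor(\log^{(\lfloor m/2\rfloor)}t)^{1/3}\rfloor$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
Colour the $(k-1)$-subsets of an $n$-set $V$ independently and uniformly with $q$ colours. Let $H$ consist of the $k$-sets with at most $m$ repeated facets. Since $q<u_m(F)$, the hypergraph $H$ is $F$-free.

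Call $B\subseteq V^{k-1}$ a \emph{box} if it is defined by conditions each of which ignores at least one coordinate. There are at most $2^{kn^{k-2}}$ boxes. Fix $\delta>0$ and let $n$ be large. By Hoeffding's inequality and the union bound, we may assume that for every box $B$ and every colour $c$, at most $|B|/q+\delta n^{k-1}$ tuples in $B$ form a $(k-1)$-set of colour $c$.

Let $\cK$ be as in Definition~\ref{def:dense}. Write $\phi_j(x)$ for the colour of $\{x_i\colon i\ne j\}$ when these $k-1$ entries are distinct. If $x\in\cK$ has distinct entries and is not an edge, then $\phi_i(x)=\phi_j(x)$ for some $j>m$ and $i\ne j$. Fix $i$, $j$, and $x_j$. For each colour $c$, the tuples $(x_l)_{l\ne j}$ with $x\in\cK$ and $\phi_i(x)=c$ form a box, because every member of $\cS_m$ misses an index other than $j$. These $q$ boxes are disjoint. Summing over $c$ and $x_j$, we find that at most $|\cK|/q+q\delta n^k$ tuples in $\cK$ satisfy $\phi_i(x)=\phi_j(x)$. There are at most $\binom k2$ pairs $\{i,j\}$, and only $O(n^{k-1})$ tuples have two equal entries. As $\delta$ is arbitrary, the proposition follows.
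\end{proof}

\section{Exchangeable arrays}

In place of the hypergraph regularity method we use one elementary property of exchangeable arrays. The approach goes back to Aldous~\cite{Al} and was brought to hypergraphs by Tao~\cite{Tao}.

Let $U=\NN\cup R$, where $R$ is a countably infinite set disjoint from $\NN$. An \emph{array} is a family $Z=(Z_e)$ of random variables with values in $\{0,1\}$, indexed by the $k$-tuples $e$ of distinct elements of $U$. It is \emph{exchangeable} if $(Z_{\psi(e)})$ has the same law as $Z$ for every injection $\psi\colon U\to U$.

Let $V$ be a finite set and $P\subseteq V^k$. The array \emph{sampled from $P$} is obtained by choosing independent uniform elements $x_v\in V$, $v\in U$, and letting $Z_{(v_1,\dots,v_k)}$ indicate whether $(x_{v_1},\dots,x_{v_k})\in P$. It is exchangeable. Every sequence of exchangeable arrays has a subsequence whose finite-dimensional distributions converge, and the limit is exchangeable.

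For finite $I\subseteq\NN$, let $X_I$ be the restriction of $Z$ to the tuples from $I\cup R$. We regard $X_I$ as a random point of a Cantor space. The following lemma is standard (compare~\cite[Lemma~1.3]{Ka}).

\begin{lemma}\label{lem:indep}
Let $Z$ be exchangeable, let $I\subseteq\NN$ be finite, and let $\cJ$ be a nonempty family of subsets of $I$. Given $(X_J)_{J\in\cJ}$, the variable $X_I$ is conditionally independent of the family of all $Z_e$ such that $e\cap I$ is contained in a member of $\cJ$.
\end{lemma}

\begin{proof}
Let $\cF\subseteq\cF'$ be the $\sigma$-algebras generated by $(X_J)_{J\in\cJ}$ and by that family. Let $f$ be a function of the entries within $I\cup R_0$, where $R_0\subseteq R$ is finite. There is a bijection $I\cup R\to U$ fixing $I\cup R_0$ pointwise. It preserves $f$ and carries the generators of $\cF$ to those of $\cF'$. Hence $\EE[f\mid\cF]$ and $\EE[f\mid\cF']$ have the same $L^2$-norm, and so they coincide. Such functions $f$ are dense among the square-integrable functions of $X_I$.
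\end{proof}

\section{Reduced hypergraphs}\label{sec:reduced}

From now on $F$ is a $k$-graph with vertex set $[t]$. For a $t$-set $T\subseteq\NN$, let $F_T$ be its image under the increasing bijection $[t]\to T$. We use a measure-theoretic version of the reduced hypergraphs of~\cite{RRS}.

\begin{dfn}
A \emph{reduced hypergraph} consists of a probability space $(\Omega_I,\mu_I)$ for every $(k-1)$-set $I\subseteq\NN$ and a measurable set $A_K\subseteq\Omega_{K_1}\times\dots\times\Omega_{K_k}$ for every $k$-set $K\subseteq\NN$.

It is \emph{$(d,m)$-dense} if for every $K$, every $m$-set $M\subseteq[k]$, and almost every choice of the coordinates in $M$, the corresponding section of $A_K$ has measure at least $d$.

It is \emph{$F$-free} if for every $t$-set $T$, independent random points $\xi_I\in\Omega_I$ satisfy
\begin{equation}\label{eq:copy}
(\xi_{K_1},\dots,\xi_{K_k})\in A_K\quad\text{for all }K\in E(F_T)
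\end{equation}
with probability zero.
\end{dfn}

\begin{lemma}\label{lem:reduce}
If $\pim(F)>1-\eps$, then there is an $F$-free $(1-\eps,m)$-dense reduced hypergraph.
\end{lemma}

\begin{proof}
Take $F$-free $(1-\eps,\eta_n,m)$-dense $k$-graphs $H_n$ with $\eta_n\to0$ and $|V(H_n)|\to\infty$. Let $Z$ be a subsequential limit of the arrays sampled from their sets of ordered edges. It is symmetric, so we may write $Z_K$ for $k$-sets $K$. For every $T$ we have $\prod_{K\in E(F_T)}Z_K=0$ almost surely.

Let $\cL$ be generated by all $X_J$ with $|J|\le k-2$. Apply Lemma~\ref{lem:indep} to a $(k-1)$-set $I$ and the family of its facets. It shows that the variables $X_I$ with $|I|=k-1$ are conditionally independent given $\cL$. Let $\mu_I$ be the conditional law of $X_I$.

For a $k$-set $K\subseteq\NN$ write $\EE[Z_K\mid X_{K_1},\dots,X_{K_k}]=W_K(X_{K_1},\dots,X_{K_k})$, where $W_K$ is a Borel function with values in $[0,1]$. By Lemma~\ref{lem:indep}, this is also the conditional expectation of $Z_K$ given all the other entries. Replacing the factors $Z_K$ by $W_K$ one at a time, we obtain
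\begin{equation}\label{eq:null}
\EE\prod_{K\in E(F_T)}W_K(X_{K_1},\dots,X_{K_k})=0\,.
\end{equation}

Now fix $K$ and an $m$-set $M\subseteq[k]$. Let $\mathcal E$ be an event prescribing finitely many entries $Z_e$, each with $|e\cap K|\le k-2$ or with $e\cap K\subseteq K_j$ for some $j\in M$. In the array sampled from $H_n$, fix $x_v$ for all $v\notin K$. After a permutation of the coordinates, $\mathcal E$ then describes a set $\cK$ as in Definition~\ref{def:dense}. Averaging and passing to the limit gives $\PP(Z_K=1,\ \mathcal E)\ge(1-\eps)\PP(\mathcal E)$.

Finite disjoint unions of such events form an algebra. The $\sigma$-algebra it generates contains $\cL$ and makes $X_{K_j}$ measurable for $j\in M$. Therefore, almost surely,
\begin{equation}\label{eq:codeg}
\int W_K\prod_{j\notin M}d\mu_{K_j}=\EE\bigl[Z_K\mid\cL,(X_{K_j})_{j\in M}\bigr]\ge1-\eps\,.
\end{equation}

There are countably many statements \eqref{eq:null} and \eqref{eq:codeg}, so all of them hold for almost every value of the family $(\mu_I)$. Fix such a value and put $A_K=\{W_K>0\}$. As $W_K\le1$, this reduced hypergraph has the required properties.
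\end{proof}

The statement about reduced hypergraphs that we need is the following.

\begin{prop}\label{prop:reduced}
If $\eps>0$ and $2\eps\,u_m(F)^k<1$, then no $(1-\eps,m)$-dense reduced hypergraph is $F$-free.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:ES} and~\ref{thm:main} assuming Propositions~\ref{prop:reduced} and~\ref{prop:colour}]
Lemma~\ref{lem:reduce} and Proposition~\ref{prop:reduced} show that $\pim(F)\le1-\eps$ for every positive $\eps<1/(2u_m(F)^k)$. Together with Proposition~\ref{prop:construct} this proves Theorem~\ref{thm:ES}. Combined with Proposition~\ref{prop:colour}, it gives the lower bounds in parts (ii) and (iii) of Theorem~\ref{thm:main}. The upper bounds were proved in the introduction.

For the lower bound in (i), take independent random points in a $(1-\eps,m)$-dense reduced hypergraph. For each $k$-set $K\subseteq[t]$, the event $(\xi_{K_1},\dots,\xi_{K_k})\notin A_K$ has probability at most $\eps$. It shares variables with at most $k(t-k)$ other such events. If $\eps\le1/(\mathrm ekt)$, then by the local lemma~\cite{EL} none of these events occurs with positive probability. Now Lemma~\ref{lem:reduce} yields $1-\pim(K_t^{(k)})\ge1/(\mathrm ekt)$.
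\end{proof}

\section{Embedding into reduced hypergraphs}\label{sec:embed}

A \emph{palette} is a reduced hypergraph in which all spaces $(\Omega_I,\mu_I)$ equal one Cantor space $\Omega$ with one Borel probability measure $\mu$, and all sets $A_K$ equal one Borel set $A\subseteq\Omega^k$. The set $A$ need not be symmetric. Proposition~\ref{prop:reduced} follows at once from the next two statements.

\begin{prop}\label{prop:palette}
Let $0<\eps<1/2$. If there is an $F$-free $(1-\eps,m)$-dense reduced hypergraph, then there is an $F$-free $(1-2\eps,m)$-dense palette.
\end{prop}

\begin{prop}\label{prop:diag}
If $\eps\,u_m(F)^k<1$, then no $(1-\eps,m)$-dense palette is $F$-free.
\end{prop}

\subsection{Passing to a palette}
We begin with a Ramsey-type lemma for choosing one point in each space. Arguments of this kind are used for $k=3$ in~\cite{RRS,La}.

\begin{lemma}\label{lem:select}
Given $\ell\ge k$ and $C,\gamma>0$, the following holds for every sufficiently large finite set $J_0\subseteq\NN$ and every real $p$. Suppose that each $(k-1)$-set $I\subseteq J_0$ carries a probability space $\Omega_I$, and that measurable functions $\phi_{K,j}\colon\Omega_{K_j}\to[0,C]$ satisfy $\sum_{j\in[k]}\EE\phi_{K,j}\le p$ for every $k$-set $K\subseteq J_0$. Then there are an $\ell$-set $J\subseteq J_0$ and points $\xi_I\in\Omega_I$ such that
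\[
\sum_{j\in[k]}\phi_{K,j}(\xi_{K_j})\le p+\gamma\quad\text{for every $k$-set }K\subseteq J\,.
\]
\end{lemma}

\begin{proof}
Put $\beta=\gamma/(3k)$. By Ramsey's theorem we may assume that there are $p_1,\dots,p_k$ with $p_j-\beta\le\EE\phi_{K,j}\le p_j$ for all $K$ and $j$. Then $\sum_jp_j\le p+k\beta$.

A $(k-1)$-set $I$ splits the remaining integers into $k$ \emph{gaps}, and $I=(I\cup\{z\})_j$ for $z$ in the $j$-th gap. A \emph{frame} is a set consisting of a $(k-1)$-set $I$, its \emph{centre}, and $\ell$ elements from each gap of $I$. Every set of size $k-1+k\ell$ is a frame in exactly one way. Call a vector $w\in(\beta\mathbb Z\cap[0,C+2\beta])^k$ \emph{feasible} for a frame with centre $I$ if some $\xi\in\Omega_I$ satisfies $\phi_{I\cup\{z\},j}(\xi)\le w_j$ for all $j$ and all elements $z$ of the frame in the $j$-th gap. By Ramsey's theorem there is a large set $J_1\subseteq J_0$ in which all frames have the same feasible vectors.

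Choose $I\subseteq J_1$ with at least $(C+\beta)\ell/\beta$ elements of $J_1$ in each gap. Let $a_j(\xi)$ be the average of $\phi_{I\cup\{z\},j}(\xi)$ over the elements $z\in J_1$ in the $j$-th gap. Some $\xi$ satisfies $\sum_ja_j(\xi)\le\sum_jp_j$. By Markov's inequality, at least $\ell$ of these elements $z$ have $\phi_{I\cup\{z\},j}(\xi)\le a_j(\xi)+\beta$. Rounding these bounds up, we obtain a vector $w$ with $\sum_jw_j\le p+3k\beta$ that is feasible for one frame in $J_1$, and hence for all of them.

Finally, choose an $\ell$-set $J\subseteq J_1$ with at least $\ell$ elements of $J_1$ before it, after it, and between any two of its elements. Every $(k-1)$-set $I\subseteq J$ is the centre of a frame in $J_1$ containing $J$. Let $\xi_I$ witness that $w$ is feasible for this frame.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:palette}]
We first construct finite approximations and then take a limit.

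\smallskip
\noindent\textbf{Part I. Finite approximations.}
Fix $s\ge k$. For an $m$-set $M\subseteq[k]$ and $1\le\ell\le s/k$, an \emph{$(M,\ell)$-test} is a sequence of $\ell$ tuples from $[s]^k$ which agree in the positions from $M$ and whose entries are otherwise all distinct. For $P\subseteq[s]^k$, let $\beta_{M,\ell}(P)$ be the proportion of $(M,\ell)$-tests having no tuple in $P$, and put
\[
\Phi(P)=\sum_M\sum_{1\le\ell\le s/k}(2\eps)^{-\ell}\beta_{M,\ell}(P)\,.
\]
We claim that there is a set $P^s\subseteq[s]^k$ such that
\begin{enumerate}
\item[(a)] $\Phi(P^s)\le2^k+1$, and
\item[(b)] no injection $\rho$ from the $(k-1)$-subsets of $[t]$ to $[s]$ satisfies $(\rho(K_1),\dots,\rho(K_k))\in P^s$ for all $K\in E(F)$.
\end{enumerate}

For this we choose points $\xi_I^1,\dots,\xi_I^s\in\Omega_I$ and consider the sets
\[
P_K=\bigl\{(a_1,\dots,a_k)\in[s]^k\colon(\xi_{K_1}^{a_1},\dots,\xi_{K_k}^{a_k})\in A_K\bigr\}\,.
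\]
The points $\xi_I^a$ are fixed in round $a$, and in each round the index set $J$ shrinks. Points not yet fixed are regarded as independent random points. After round $a$ we require that
\begin{enumerate}
\item[(1)] $\EE\,\Phi(P_K)\le2^k+a/s$ for every $k$-set $K\subseteq J$, and
\item[(2)] for every $t$-set $T\subseteq J$ and every injection $\rho$ from its $(k-1)$-subsets to $[s]$, the points $\xi_I^{\rho(I)}$ satisfy~\eqref{eq:copy} with probability zero.
\end{enumerate}
We start with a sufficiently large finite $J$. For $a=0$, denseness gives $\EE\beta_{M,\ell}(P_K)\le\eps^\ell$, which implies~(1), and $F$-freeness gives~(2).

Consider round $a$. An injection $\rho$ takes the value $a$ at most once. So by Fubini's theorem (2) is preserved provided that each $\xi_I^a$ avoids a certain null set, which we delete from $\Omega_I$. Similarly, a test uses the value $a$ in at most one position $j\in[k]$. Hence the conditional expectation of $\Phi(P_K)$ given the points of round $a$ has the form $\sum_j\phi_{K,j}(\xi_{K_j}^a)$, with nonnegative functions bounded in terms of $k$, $s$, and $\eps$. Lemma~\ref{lem:select} with $\gamma=1/s$ now gives~(1) on a subset of $J$, which is as large as we wish if $J$ was large enough.

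After round $s$, Ramsey's theorem yields a $t$-set $T\subseteq J$ on which all sets $P_K$ are equal. Their common value $P^s$ satisfies (a) by (1) and (b) by (2).

\smallskip
\noindent\textbf{Part II. The limit.}
Let $Z$ be a subsequential limit, as $s\to\infty$, of the arrays sampled from $P^s$. Write $X_v$ for $X_{\{v\}}$. By Lemma~\ref{lem:indep} and exchangeability, the variables $X_v$, $v\in\NN$, are independent given $X_\emptyset$, with a common conditional law $\mu$ on a Cantor space $\Omega$. Also, there is one Borel function $W\colon\Omega^k\to[0,1]$ with
\[
\EE\bigl[Z_{(v_1,\dots,v_k)}\mid X_{v_1},\dots,X_{v_k}\bigr]=W(X_{v_1},\dots,X_{v_k})
\]
for all distinct $v_1,\dots,v_k\in\NN$.

Identify the $(k-1)$-subsets of $[t]$ with distinct elements of $\NN$, and put $e_K=(K_1,\dots,K_k)$. Finitely many sampled elements of $[s]$ are distinct with probability tending to one, so (b) gives $\EE\prod_{K\in E(F)}Z_{e_K}=0$. Two of the tuples $e_K$ share at most one element. Thus Lemma~\ref{lem:indep}, applied to the set of entries of $e_K$ and the family of its singletons, allows us to replace the factors by values of $W$ one at a time. It follows that, almost surely,
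\begin{equation}\label{eq:Wnull}
\int\prod_{K\in E(F)}W(y_{K_1},\dots,y_{K_k})\prod_Id\mu(y_I)=0\,.
\end{equation}

Next let $e_1,e_2,\dots$ be tuples from $\NN$ which agree in the positions from $M$ and are otherwise disjoint. Let $D$ be their common part and put $\beta=\EE[1-Z_{e_1}\mid X_D]$. By Lemma~\ref{lem:indep}, the variables $Z_{e_i}$ are independent and identically distributed given $X_D$. So (a) implies
\[
\EE\beta^\ell=\EE\prod_{i\le\ell}(1-Z_{e_i})\le(2^k+1)(2\eps)^\ell
\]
for every $\ell$, whence $\beta\le2\eps$ almost surely. Conditioning only on $X_\emptyset$ and $(X_v)_{v\in D}$, we see that almost surely the integral of $1-W$ over the coordinates outside $M$ is at most $2\eps$ for $\mu^M$-almost all values of the coordinates in $M$.

Fix a value of $\mu$ for which this holds for every $M$ and for which~\eqref{eq:Wnull} holds. Then $A=\{W>0\}$ is the desired palette.
\end{proof}

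\subsection{Approaching the diagonal}
Let $(\Omega,\mu,A)$ be a palette and let $q\ge1$. Put $\Gamma=\Omega^q$ and $\nu=\mu^q$, and write points of $\Gamma$ as $Y=(Y^1,\dots,Y^q)$. Identify $\Omega$ with $\{0,1\}^\NN$. The \emph{cell} $C_n(Y)$ consists of the points of $\Gamma$ that agree with $Y$ in the first $n$ digits of all $q$ components. For a Borel set $S\subseteq\Gamma$ put
\[
d_n(S,Y)=\frac{\nu(S\cap C_n(Y))}{\nu(C_n(Y))}\,,
\]
with $0/0=0$. By martingale convergence, $d_n(S,Y)\to1$ for almost all $Y\in S$.

The \emph{contraction} of a Borel set $P\subseteq\Gamma^{r+1}$, where $r\ge1$, is the Borel set
\[
P^{\downarrow}=\Bigl\{(Y_1,\dots,Y_r)\colon\limsup_{n\to\infty}d_n\bigl(\{Y\colon(Y_1,\dots,Y_r,Y)\in P\},\,Y_r\bigr)>0\Bigr\}\,.
\]
Call $P\subseteq\Gamma^r$ \emph{rich} if independent random points $Y_I\in\Gamma$, indexed by the $(r-1)$-subsets $I$ of $[t]$, satisfy $(Y_{B_1},\dots,Y_{B_r})\in P$ for all $r$-sets $B\subseteq[t]$ with positive probability. For $r=1$ this just means $\nu(P)>0$.

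The next lemma is a measure-theoretic relative of the end-homogeneous sequences of Erd\H os and Rado~\cite{ER}.

\begin{lemma}\label{lem:contract}
Let $1\le r<k$ and $P\subseteq\Gamma^{r+1}$. If $P^\downarrow$ is rich, then so is $P$.
\end{lemma}

\begin{proof}
We start with variables $Y_D$ indexed by the $(r-1)$-subsets $D$ of $[t]$. We then introduce variables $Y_I$ for the $r$-subsets $I$ one at a time, in an order in which $\max I$ does not decrease. At any stage, let $\hat Y_I$ denote $Y_I$ if this variable has been introduced, and $Y_{I_r}$ otherwise. (Recall that $I_r=I\setminus\{\max I\}$.) We show by induction that the solutions of the following system form a set of positive measure:
\begin{enumerate}
\item[(a)] $(Y_{I_1},\dots,Y_{I_r})\in P^\downarrow$ for every $r$-set $I$;
\item[(b)] $(\hat Y_{B_1},\dots,\hat Y_{B_{r+1}})\in P$ for every $(r+1)$-set $B$ for which $Y_{B_{r+1}}$ has been introduced.
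\end{enumerate}
At the start this is the assumption. At the end, (b) shows that $P$ is rich.

Suppose that $Y_I$ is the next variable and put $D=I_r$. Its introduction changes the system in two ways.

First, if $I=B_j$ with $j\le r$, then $Y_D$ is replaced by $Y_I$ in position $j$ of the constraint for $B$. The variable $Y_D$ occurs in no other position of that constraint, because the sets $B_i\setminus\{\max B\}$ with $i\le r$ are distinct. For a solution of the old system, let $S\subseteq\Gamma$ be the set of values which give a solution of the old system when substituted for $Y_D$. All the modified constraints hold if $Y_I\in S$.

Second, there are new constraints for the sets $B=I\cup\{v\}$ with $v>\max I$. No variable $Y_{B_j}$ with $j\le r$ has been introduced yet. So all these constraints are the same, namely
\[
Y_I\in S'=\{Y\colon(Y_{I_1},\dots,Y_{I_r},Y)\in P\}\,.
\]

By Fubini's theorem, almost every solution of the old system satisfies $d_n(S,Y_D)\to1$. By (a), it also satisfies $\limsup_nd_n(S',Y_D)>0$. Hence $\nu(S\cap S')>0$, and each $Y_I\in S\cap S'$ extends the old solution to a new one. Another application of Fubini's theorem completes the induction.
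\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diag}]
Let the palette be $(1-\eps,m)$-dense and put $q=u_m(F)$. Call $c\in[q]^k$ \emph{admissible} if at most $m$ of its entries are equal to another entry. Let
\[
P_k=\bigl\{(Y_1,\dots,Y_k)\in\Gamma^k\colon(Y_1^{c_1},\dots,Y_k^{c_k})\in A\text{ for all admissible }c\bigr\}\,,
\]
and put $P_r=P_{r+1}^\downarrow$ for $r=k-1,\dots,1$.

It suffices to prove $\nu(P_1)>0$. Indeed, Lemma~\ref{lem:contract} then shows that $P_k$ is rich. If $\chi$ is a colouring that witnesses $u_m(F)=q$, then the points $Y_I^{\chi(I)}$ are independent with law $\mu$, and they satisfy~\eqref{eq:copy} for $T=[t]$ with positive probability.

Fix $\gamma>0$ with $\eps q^k+k\gamma<1$. We define a random sequence $Y_1,\dots,Y_k$. The point $Y_1$ has law $\nu$, and $Y_{r+1}$ is drawn from $\nu$ conditioned on the cell $C_{n_r}(Y_r)$, where $n_1,\dots,n_{k-1}$ are integers chosen in this order. If $(Y_1,\dots,Y_r)\notin P_r$, then the conditional probability of $(Y_1,\dots,Y_{r+1})\in P_{r+1}$ tends to zero as $n_r\to\infty$. By dominated convergence we can therefore choose $n_r$ so that
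\[
\PP\bigl((Y_1,\dots,Y_r)\notin P_r\bigr)\le\PP\bigl((Y_1,\dots,Y_{r+1})\notin P_{r+1}\bigr)+\gamma\,.
\]

Each $Y_r$ has law $\nu$, and the joint law is absolutely continuous with respect to $\nu^k$. Since cells are products over the components, the $q$ sequences $(Y_1^a,\dots,Y_k^a)$, $a\in[q]$, are independent.

Let $c$ be admissible, and let $M$ be an $m$-set containing all positions in which $c$ has a repeated entry. The points $Y_j^{c_j}$ with $j\notin M$ belong to different sequences, none of which is used in $M$. So they have law $\mu$ and are independent of each other and of $(Y_j^{c_j})_{j\in M}$. The law of the latter tuple is absolutely continuous with respect to $\mu^M$. Denseness thus gives $\PP((Y_1^{c_1},\dots,Y_k^{c_k})\notin A)\le\eps$. Summing over $c$, we conclude that
\[
1-\nu(P_1)\le\PP\bigl((Y_1,\dots,Y_k)\notin P_k\bigr)+k\gamma\le\eps q^k+k\gamma<1\,.\qedhere
\]
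\end{proof}

\section{Colouring the facets of a clique}\label{sec:colour}

It remains to prove Proposition~\ref{prop:colour}. A \emph{pair} is an ordered pair of distinct elements, and a function \emph{separates} it if it takes different values on its two entries.

\begin{lemma}\label{lem:game}
Let $n\ge2$ and $L=\lceil3\log n\rceil+3$. One can assign a function $f_p\colon[n]\to[4L^6]$ to every pair $p$ from $[n]$ so that for any two pairs $p$ and $p'$, either $f_p$ separates $p'$ or $f_{p'}$ separates $p$.
\end{lemma}

\begin{proof}
Consider the complete binary tree of depth $2L$. The \emph{type} of an internal node is its depth modulo two. For every $v\in[n]$ and every internal node $\omega$, choose one of the two children $s_v(\omega)$ uniformly and independently.

For $i\in\{0,1\}$, a pair $p=(x,y)$, and $z\in[n]$, walk down from the root as follows. At a node $\omega$ of type $1-i$, move to $s_z(\omega)$. At a node $\omega$ of type $i$, move to $s_x(\omega)$ if $s_x(\omega)=s_y(\omega)$, and stop otherwise. The walk fails to stop with probability $2^{-L}$. So with probability at least $1-2n^32^{-L}\ge3/4$, all these walks stop at internal nodes, which we denote by $\lambda_p^i(z)$.

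To bound the number of values of $\lambda_p^i$, allow both moves at the nodes of type $1-i$. For $0\le j<L$, let $N_j$ be the number of nodes of depth $i+2j$ that can then be reached. We have $N_0\le2$, and given $N_j$, the variable $N_{j+1}/2$ is binomial with parameters $N_j$ and $1/2$. Hence
\[
\EE\bigl[\mathrm e^{\theta N_{j+1}}\mid N_j\bigr]=(\mathrm e^\theta\cosh\theta)^{N_j}\le\mathrm e^{(\theta+\theta^2/2)N_j}.
\]
Starting from $\theta=1/(2L)$, the first $L$ iterates of $\theta\mapsto\theta+\theta^2/2$ are at most $1/L$. Thus $\EE\,\mathrm e^{N_j/(2L)}\le\mathrm e$, and $\PP(N_j>2L^2)\le\mathrm e^{1-L}$. The numbers $N_j$ depend only on $i$ and the set $\{x,y\}$, and $n^2L\,\mathrm e^{1-L}<1/2$. So there is an outcome in which all walks stop and each $\lambda_p^i$ takes at most $2L^3$ values. Put $f_p=(\lambda_p^0,\lambda_p^1)$ and relabel its values by elements of $[4L^6]$.

Suppose that for $p=(x,y)$ and $p'=(z,w)$ we have $\lambda_p^0(z)=\lambda_p^0(w)=\omega$ and $\lambda_{p'}^1(x)=\lambda_{p'}^1(y)=\omega'$. Consider the walk that follows the common choice of $x$ and $y$ at nodes of type $0$ and the common choice of $z$ and $w$ at nodes of type $1$, and stops when there is no common choice. The first equation says that it stops at $\omega$, and the second that it stops at $\omega'$. This is impossible, as $\omega$ and $\omega'$ have different types.
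\end{proof}

We now iterate this lemma. A \emph{$(d,n,q)$-scheme} consists of maps $\chi_1,\dots,\chi_d$ into $[q]$, where $\chi_a$ takes as input an element of $[n]$ and a list $(p_b)_{b\ne a}$ of $d-1$ pairs from $[n]$. We require that for any pairs $p_1,\dots,p_d$ there is an $a\in[d]$ such that $\chi_a(\,\cdot\,;(p_b)_{b\ne a})$ separates $p_a$.

Put $g(1)=0$ and $g(d)=g(d-\lfloor\log(d+1)\rfloor)+1$ for $d\ge2$. Then $g(2)=1$ and $g(d)\ge(d-1)/\log(d+1)$.

\begin{lemma}\label{lem:scheme}
For fixed $d$ and large $n$ there is a $(d,n,q)$-scheme with $q\le(\log^{(g(d))}n)^{O_d(1)}$.
\end{lemma}

\begin{proof}
For $d=1$ take the identity map. Let $d\ge2$ and $s=\lfloor\log(d+1)\rfloor$, so that $s<d\le2^{s+1}-2$. Put $n'=(4L^6)^s$, with $L$ as in Lemma~\ref{lem:game}, and take a $(d-s,n',q')$-scheme given by induction.

Given pairs $p_1,\dots,p_d$ and an $s$-set $S\subseteq[d]$, view $f_S=(f_{p_b})_{b\in S}$ as a map $[n]\to[n']$. We claim that for some $S$ the map $f_S$ separates all $p_a$ with $a\notin S$. By Lemma~\ref{lem:game} there is a tournament on $[d]$ in which $f_{p_b}$ separates $p_a$ whenever $b$ beats $a$. Repeatedly select a vertex that beats at least half of the other remaining vertices, and delete it together with the vertices it beats. As $d\le2^{s+1}-2$, nothing remains after at most $s$ steps. Any $s$-set containing the selected vertices proves the claim.

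Define $\chi_a(x;(p_b)_{b\ne a})$ to be a list with one entry for every $s$-set $S\not\ni a$. To obtain this entry, index the maps of the smaller scheme by $[d]\setminus S$, and apply the map with index $a$ to $f_S(x)$ and the pairs $f_S(p_b)$ with $b\notin S\cup\{a\}$. If one of these images has two equal entries, use a default value instead. For the set $S$ from the claim, the smaller scheme provides an index $a\notin S$ whose entry separates $p_a$. We have used at most $(q')^{2^d}$ colours. Since $n'=(\log n)^{O_d(1)}$, the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:colour}]
Fix $h\ge1$ and $d\ge2$ with $g(d)\ge h$, and take a $(d,t,q)$-scheme from Lemma~\ref{lem:scheme}.

We also need the classical colouring of shift graphs~\cite{EH}. This is a colouring $\sigma_h$ of the increasing $(h+1)$-tuples from $[t]$, with $O(\log^{(h)}t)$ colours, such that
\begin{equation}\label{eq:shift}
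\sigma_h(v_0,\dots,v_h)\ne\sigma_h(v_1,\dots,v_{h+1})\quad\text{whenever }v_0<\dots<v_{h+1}\,.
\end{equation}
To obtain it, put $\sigma_0(v)=v$. Write the values of $\sigma_i$ in binary, and let $\sigma_{i+1}(v_0,\dots,v_{i+1})$ consist of the first position in which $\sigma_i(v_0,\dots,v_i)$ and $\sigma_i(v_1,\dots,v_{i+1})$ differ, together with the digit of the former in that position.

Colour a set $\{w_1<\dots<w_{k-1}\}\subseteq[t]$ by the list of all values
\[
\sigma_h(w_l,\dots,w_{l+h})\qquad\text{and}\qquad\chi_a\bigl(w_l;\,(w_{l_b},w_{l_b+1})_{b\ne a}\bigr)\,,
\]
where $a$ ranges over $[d]$, and $l$ and the $l_b$ range over all positions for which the expressions are defined. The number of colours is bounded by a power of $\log^{(h)}t$.

Let $K=\{v_1<\dots<v_k\}$. Call an interval $[i,j]$ with $i<j$ a \emph{tie} if $K_i$ and $K_j$ have the same colour. In the positions $i,\dots,j-1$, the facet $K_j$ has the vertices $v_i,\dots,v_{j-1}$, and $K_i$ has $v_{i+1},\dots,v_j$. In all other positions the two facets agree. By~\eqref{eq:shift}, every tie therefore satisfies $j-i\le h$.

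Suppose that there are $d$ pairwise disjoint ties $[i_a,j_a]$, and put $p_a=(v_{i_a},v_{i_a+1})$. For $b\ne a$, the pair $p_b$ occupies the same two consecutive positions in $K_{i_a}$ and in $K_{j_a}$. In position $i_a$, these two facets have the two entries of $p_a$. Hence $\chi_a(\,\cdot\,;(p_b)_{b\ne a})$ fails to separate $p_a$ for every $a$, contrary to the definition of a scheme. So there are no $d$ pairwise disjoint ties.

If $h=1$ and $d=2$, then all ties have the form $[i,i+1]$. Two distinct ties are disjoint, because otherwise some $[i,i+2]$ would be a tie. Thus there is at most one tie, and $K$ has at most two repeated facets. This shows that $h=1$ works for every $m\ge2$.

In general, select a tie with the smallest right endpoint $j$. All ties meeting it lie in $[j-h,j+h]$. Discard them and repeat. The selected ties are disjoint, so the process ends after at most $d-1$ steps, and $K$ has at most $(2h+1)(d-1)$ repeated facets. Since $g(d)\ge h$ holds for some $d=O(h\log2h)$, this number can be taken to be $O(h^2\log2h)$. Choosing $h$ as large as $m$ permits gives $h(m)=\Omega(\sqrt{m/\log m})$. This proves the proposition and completes the proof of Theorem~\ref{thm:main}.
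\end{proof}

\end{document}
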